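\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Invariant tori asymptotically fill the phase space\\ of nearly spherical billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The billiard inside a ball of $\R^3$ is integrable, but all its trajectories are planar. One of its two frequencies vanishes identically, so Kolmogorov's theorem does not apply. The KAM theorems designed for such systems require a nondegeneracy hypothesis on the perturbation.

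We prove that no such hypothesis is needed. In every real-analytic family of convex bodies through the ball, with any finite number of parameters, the proportion of the phase space covered by two-dimensional Diophantine tori tends to one as a non-spherical body of the family approaches the ball.

We compute the averaged Hamiltonian explicitly up to second order. A topological obstruction and the Luzin--Privalov theorem show that it is nonconstant for almost every angle of incidence. Its parity then forces the frequency map to be nondegenerate almost everywhere.
\end{abstract}

\section{Introduction}

Convex billiards have served as a model of conservative dynamics since the work of Birkhoff~\cite{Birkhoff}. A particle moves along straight lines inside a convex body and bounces elastically off its boundary. The map that sends each chord to the next one is symplectic, and a basic question is how much of its phase space is occupied by regular motions.

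In the plane, Lazutkin~\cite{Lazutkin} proved that every sufficiently smooth table with positive curvature has a set of invariant curves of positive measure. The billiard inside a disc is an integrable twist map. Hence, by the KAM theorem~\cite{Poschel}, invariant curves cover all but a small part of the phase space when the table is close to a disc.

Less is known in $\R^3$, where only quadrics have caustics~\cite{Berger}. Svanidze~\cite{Svanidze} and Kovachev and Popov~\cite{KP} constructed invariant tori near a closed geodesic of the boundary, under ellipticity and nondegeneracy assumptions. Popov and Topalov~\cite{PT1,PT2} established Kolmogorov's condition on the part of the phase space adjacent to the boundary for a class of Liouville tables that contains the triaxial ellipsoids. Dragovi\'c and Radnovi\'c~\cite{DR} proved the injectivity of the frequency map of these ellipsoids for each type of caustics. Thus, most Liouville tori of a triaxial ellipsoid survive any sufficiently small smooth deformation.

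These results leave out the simplest table. Inside a ball, each trajectory stays in a plane through the centre. The phase space has dimension four, but it is foliated by invariant circles. A deformation makes the plane of the trajectory precess slowly, so the second frequency is created by the deformation itself. Is most of the phase space still covered by invariant tori, whatever the deformation?

Arnold's theorem on properly degenerate systems~\cite{Arnold} and its extensions~\cite{Fejoz,CP,HLY} give tori when the averaged perturbation is nondegenerate. That hypothesis has to be checked for each deformation. Here the first-order average is the Funk transform of the deformation, which vanishes for all bodies of constant width. A priori, the averaged perturbation could be constant to every order, as happens for the geodesic flows of Zoll deformations of the sphere~\cite{Guillemin}. It could also generate a precession of constant period. We show that neither degeneracy prevents a positive answer.

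By a \emph{KAM torus} we mean an embedded two-dimensional invariant torus of class $C^1$ on which the map is $C^1$-conjugate to a Diophantine translation. Let $\kappa(\Omega)\in[0,1]$ be the inner measure of the union of the KAM tori of the billiard inside $\Omega$, divided by the volume of its phase space. A family of convex bodies $\Omega_\mu$, with $\mu$ near $0\in\R^p$, is \emph{real-analytic} when its support function is real-analytic jointly in $\mu$ and in the point of $\Sp$.

\begin{thm}\label{thm:Main}
Let $\Omega_\mu\subset\R^3$ be a real-analytic family of convex bodies such that $\Omega_0$ is a ball. Then $\kappa(\Omega_\mu)\to1$ as $\mu\to0$ through the parameters for which $\Omega_\mu$ is not a ball.
\end{thm}

No direction in the parameter space is excluded. For instance, the theorem applies to the component near the unit sphere of the surface $|x|^2+P(x)=1$, uniformly over all small polynomials $P$ of a given degree. It also implies that the total measure of the ergodic components of positive measure tends to zero. To our knowledge, all earlier results that yield invariant tori near the ball require a nondegeneracy condition on the table.

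We deduce theorem~\ref{thm:Main} from a statement without parameters. After a similarity, which does not change $\kappa$, the support function of the body takes the form $1+\varphi$, where $\varphi$ has no spherical harmonics of degrees zero and one. We say that such a function $\varphi$ is \emph{normalized}, and we denote the body by $\Omega(\varphi)$. Let $\varphi^\ev$ be the even part of $\varphi$. We write $\|\cdot\|$ for the supremum norm on $\Sp$, and $\|\cdot\|_\rho$ for the supremum norm of the holomorphic extension to
\[
\Sp_\rho=\{z\in\mathbb{C}^3: z_1^2+z_2^2+z_3^2=1,\ |\operatorname{Im}z|\le\rho\}.
\]

\begin{thm}\label{thm:Uniform}
Given $\rho,B,\eta>0$, there exists $\eps_0>0$ with the following property. If $\varphi$ is normalized, $0<\|\varphi\|\le\eps_0$, and
\begin{equation}\label{eq:Hyp}
\|\varphi\|_\rho\le B\|\varphi\|,\qquad
\|\varphi^\ev\|_\rho\le B\big(\|\varphi^\ev\|+\|\varphi\|^2\big),
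\end{equation}
then $\kappa(\Omega(\varphi))\ge1-\eta$.
\end{thm}

This also gives a result with infinitely many free parameters.

\begin{cor}\label{cor:Box}
There exist positive numbers $r_2,r_3,\ldots$ such that $\kappa(\Omega(\varphi))\to1$ as $\|\varphi\|\to0$, uniformly over all normalized $\varphi\neq0$ whose harmonic component of degree $q$ has supremum norm at most $r_q$ for every $q$.
\end{cor}

The key step is to show that the averaged Hamiltonian is nonconstant at first or second order. The second-order term has double poles at the resonant angles of incidence. The coefficients of these poles are built from sections of nontrivial line bundles over $\Sp$. Such sections must vanish somewhere, which prevents all the coefficients from being constant. Analytic continuation in the angle of incidence carries this information from resonant angles to almost every angle.

Several ingredients come from earlier works. The generating function given by the support function is used in~\cite{Bialy}. The averaged drift of the angular momentum in a nearly spherical billiard was studied in~\cite{CasatiProsen}. Uniqueness theorems for small-divisor series, regarded as functions of a complex frequency, can be found in~\cite{MS}. Kn\"orrer~\cite{Knorrer} deduced the nondegeneracy of a frequency map from the singular fibres of the system. We also mention that invariant tori do not confine the remaining orbits in this dimension; see~\cite{CT} for Arnold diffusion in convex billiards.

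The paper is organized as follows. Section~\ref{sec:Pre} fixes the notation and states the external results that we need. The averaged Hamiltonian is computed in section~\ref{sec:Average}, and its nondegeneracy is established in section~\ref{sec:Nondeg}. The results above are proved in section~\ref{sec:Tori}, and section~\ref{sec:End} lists what remains open. Two technical lemmas are placed in the appendices.

\section{Preliminaries}\label{sec:Pre}

\subsection{The space of lines and the billiard inside the ball}

An oriented line of $\R^3$ is a pair $(n,p)$, where $n\in\Sp$ is its direction and $p\perp n$ is its closest point to the origin. The symplectic form is $d\lambda$, where $\lambda=p\cdot dn$. The phase space of a convex body is the set of lines that meet its interior, endowed with the symplectic volume.

If $p\ne0$, we set
\[
I=|p|,\qquad e=p/I,\qquad L=e\times n .
\]
Then $(e,n,L)\in SO(3)$, and $IL$ is the angular momentum. Up to a null set, the phase space of the unit ball is $\mathcal M=(0,1)\times SO(3)$. We always write $I=\cos\theta$, where $\theta\in(0,\pi/2)$ is the angle of incidence in the ball.

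Let $R_\alpha$ be the circle action that fixes $I$ and $L$, and sends $e$ and $n$ to
\[
e(\alpha)=e\cos\alpha-n\sin\alpha,\qquad n(\alpha)=n\cos\alpha+e\sin\alpha .
\]
We denote its generator by $\partial_\alpha$. The form $\vartheta=e\cdot dn$ satisfies $\vartheta(\partial_\alpha)=1$ and
\[
d\vartheta=(e\cdot dL)\wedge(n\cdot dL)=L^*\sigma,
\]
where $\sigma$ is the area form of $\Sp$. Since $\lambda=I\vartheta$, the symplectic volume is $I\,dI\wedge\vartheta\wedge L^*\sigma$.

Let $E_1$ and $E_2$ be the vector fields on $SO(3)$ defined by $E_1e=E_2n=-L$ and $E_1n=E_2e=0$. With the conventions $\iota_{X_u}d\lambda=-du$ and $\{u,v\}=X_uv$, we have
\begin{equation}\label{eq:Poisson}
\{u,v\}=\partial_Iu\,\partial_\alpha v-\partial_\alpha u\,\partial_Iv+I^{-1}[u,v],\qquad
[u,v]=E_1u\,E_2v-E_2u\,E_1v .
\end{equation}
Both brackets are invariant under the circle action.

The line $(n,Ie)$ enters the unit ball at $e(\theta)$ and leaves it at $e(-\theta)$. The billiard map of the ball is $R_{-2\theta}$. It is the time-one map of the Hamiltonian
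\[
K_0(I)=2\sin\theta-2\theta\cos\theta,\qquad
\omega:=K_0'(I)=-2\theta,\qquad K_0''(I)=2/\sin\theta .
\]

\subsection{Fourier coefficients along great circles}

Given a smooth function $u:\Sp\to\R$, we define functions $u_k,u_k^\perp:SO(3)\to\mathbb{C}$ by
\[
u(e(\alpha))=\sum_{k\in\Z}u_k\,\mathrm e^{ik\alpha},\qquad
\nabla u(e(\alpha))\cdot L=\sum_{k\in\Z}u_k^\perp\,\mathrm e^{ik\alpha}.
\]
They decay faster than any power of $k$, together with all their derivatives. The coefficient $u_0$ depends only on $L$, and is the \emph{Funk transform} of $u$. This transform preserves the mean, annihilates odd functions, and is injective on even functions~\cite{Funk}.

\begin{lem}\label{lem:Fourier}
The moduli $|u_k|$ and $|u_k^\perp|$ are even functions of $L\in\Sp$. Moreover, $u_k\circ R_\alpha=\mathrm e^{ik\alpha}u_k$ and
\begin{equation}\label{eq:Bracket}
[u_k,\bar u_k]=\tfrac i2\big(|u^\perp_{k+1}|^2-|u^\perp_{k-1}|^2\big).
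\end{equation}
\end{lem}

\begin{proof}
The action $R_\alpha$ shifts the parameter of the great circle, so it multiplies $u_k$ and $u_k^\perp$ by $\mathrm e^{ik\alpha}$. The change $(e,n,L)\mapsto(e,-n,-L)$ transforms them into $\bar u_k$ and $-\overline{u_k^\perp}$. Finally, $E_1e(\alpha)=-L\cos\alpha$ and $E_2e(\alpha)=L\sin\alpha$. Hence
\[
E_1u_k=-\tfrac12\big(u^\perp_{k-1}+u^\perp_{k+1}\big),\qquad
E_2u_k=\tfrac1{2i}\big(u^\perp_{k-1}-u^\perp_{k+1}\big),
\]
and~(\ref{eq:Bracket}) follows.
\end{proof}

\subsection{Two known theorems}

We need a KAM theorem whose threshold is polynomial in the data. Let $\T=\R/2\pi\Z$. A vector $w\in\R^3$ is \emph{$\gamma$-Diophantine} if $|w\cdot k|\ge\gamma|k|_1^{-3}$ for all $k\in\Z^3\setminus\{0\}$. The following statement is a weakened form of parts I and II of the main theorem of~\cite{Koudjinan}, for $d=3$, $\tau=3$ and $l=9$.

\begin{thm}[\cite{Koudjinan}]\label{thm:KAM}
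There exist positive integers $a$ and $C$ with the following property. Let $U\subset\R^3$ be a ball of radius $r\le1$, let $M\ge2$, and let $0<\gamma\le r/C$. Assume that $\mathcal K\in C^9(U)$ and $\mathcal P\in C^9(U\times\T^3)$ satisfy
\[
\|\mathcal K\|_{C^9}\le M,\qquad \|(D^2\mathcal K)^{-1}\|_{C^0}\le M,\qquad \|\mathcal P\|_{C^9}\le(\gamma/M)^a .
\]
Then $\mathcal K+\mathcal P$ has a family of invariant tori in $U\times\T^3$ whose complement has measure at most
\[
C\big(r^2\gamma+\meas\{y\in U:\nabla\mathcal K(y)\text{ is not $\gamma$-Diophantine}\}\big).
\]
Each torus is the image of a $C^1$ embedding, homotopic to $x\mapsto(y,x)$, that conjugates the flow to a linear flow with $\gamma$-Diophantine frequency.
\end{thm}

\begin{thm}[Luzin--Privalov, see {\cite[chapter III]{Koosis}}]\label{thm:LP}
A holomorphic function on the upper half-plane that has nontangential limit zero on a subset of $\R$ of positive measure vanishes identically.
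\end{thm}

\section{The averaged Hamiltonian}\label{sec:Average}

\subsection{Standing assumptions}\label{ssec:Standing}

To prove theorem~\ref{thm:Uniform}, we consider a sequence of normalized functions $\varphi\ne0$ that satisfy~(\ref{eq:Hyp}) with fixed $\rho$ and $B$, and such that $\|\varphi\|\to0$. It suffices to show that $\kappa(\Omega(\varphi))\to1$ along a subsequence. We omit the index of the sequence and set
\[
\eps=\|\varphi\|,\qquad \delta=\|\varphi^\ev\|+\eps^2 .
\]
By Montel's theorem, we can assume that
\begin{equation}\label{eq:Limits}
\varphi/\eps\to u,\qquad \varphi^\ev/\delta\to v,\qquad \eps^2/\delta\to\beta .
\end{equation}
The first two limits hold in $C^\infty(\Sp)$, and the functions $u$ and $v$ are normalized and real-analytic. Besides, $\|u\|=1$ and $\|v\|+\beta=1$. If $\beta>0$, then $\|\varphi^\ev\|/\eps\to0$, so $u$ is odd.

We write $F=O(s)$ when the function $F$ and each of its derivatives are bounded by a constant times $s$. The constants may depend on the order of the derivative and on any choice that has been fixed, but not on the index of the sequence. For instance, $\varphi=O(\eps)$ and $\varphi^\ev=O(\delta)$. The symbol $O(\eps^\infty)$ means $O(\eps^N)$ for every $N$.

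\subsection{Suspension of the billiard map}

We fix a smooth function $\zeta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$.

\begin{lem}\label{lem:Suspension}
On any fixed compact subset of $\mathcal M$, and for small $\eps$, the billiard map of $\Omega(\varphi)$ is the time-one map of a Hamiltonian $K_0+W$ that is smooth and $1$-periodic in time. For $0\le t\le1$,
\begin{equation}\label{eq:W}
W=2\sin\theta\,\zeta'(t)\Big(\varphi+\zeta(t)\big(\varphi^2\cot^2\theta-|\nabla\varphi|^2\big)\Big)\Big|_{e(\theta+(1-t)\omega)}+O(\eps^3).
\end{equation}
\end{lem}

\begin{proof}
Let $f_s$ be the billiard map of $\Omega(s\varphi)$, for $0\le s\le1$. Let $h_s$ be the support function of this body, extended to $\R^3$ with homogeneity one. Suppose that $f_s(n,p)=(n',p')$, and that the reflection takes place at the point $x$ with outer normal $\nu$. Then $n-n'$ is a positive multiple of $\nu$, so $\nabla h_s(n-n')=x$. Since $p\cdot dn=x\cdot dn$ and $p'\cdot dn'=x\cdot dn'$, we get
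\[
f_s^*\lambda=\lambda-d\big(h_s(n-n')\big).
\]
We define $X_s$ by $\partial_sf_s=X_s\circ f_s$ and differentiate with respect to $s$. Using that $\lambda(X_s)\circ f_s=x\cdot\partial_sn'$, we find
\[
f_s^*(\iota_{X_s}d\lambda)+d(x\cdot\partial_sn')=-d\big(|n-n'|\varphi(\nu)-x\cdot\partial_sn'\big).
\]
As $|n-n'|=-2n'\cdot\nu$, the field $X_s$ has the Hamiltonian
\[
w_s(n,p)=-2(n\cdot\nu_s)\,\varphi(\nu_s),
\]
where $\nu_s$ is the outer normal at the point where the line $(n,p)$ enters $\Omega(s\varphi)$.

That point is $\nu_s+s(\varphi(\nu_s)\nu_s+\nabla\varphi(\nu_s))$, and its projection onto $n^\perp$ is $Ie$. We know that $\nu_0=e(\theta)$. At $\nu_0$, we write $\nabla\varphi=\dot\varphi\,\tau+\psi L$, where $\tau=-e\sin\theta-n\cos\theta$. The implicit function theorem gives
\[
\nu_s=\nu_0+s\big((\varphi\cot\theta-\dot\varphi)\tau-\psi L\big)+O(\eps^2).
\]
Therefore,
\[
w_s=2\sin\theta\,\big(\varphi+s(\varphi^2\cot^2\theta-\dot\varphi^2-\psi^2)\big)\big|_{e(\theta)}+O(\eps^3).
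\]

Let $\Phi^t=R_{t\omega}$ be the flow of $K_0$. The isotopy $\Phi^{t-1}\circ f_{\zeta(t)}$ joins the identity to $f_1$. Its Hamiltonian is $K_0+\zeta'(t)\,w_{\zeta(t)}\circ\Phi^{1-t}$, whose second term vanishes near $t=0$ and $t=1$.
\end{proof}

\subsection{The normal form}

We say that $\theta_0\in(0,\pi/2)$ is \emph{Diophantine} if $\dist(k\theta_0,\pi\Z)\ge c\,k^{-2}$ for some $c>0$ and all $k\ge1$. Almost every angle is Diophantine. We set $c_0=0$, $c_k=\cot k\theta$ for $k\ne0$, and
\begin{equation}\label{eq:ab}
a_k(\theta)=(kc_k-\cot\theta)^2,\qquad
b_k(\theta)=-1-\tfrac12(c_{k-1}-c_{k+1})\tan\theta .
\end{equation}
For Diophantine $\theta$ these coefficients grow at most polynomially in $k$. We can then define
\begin{equation}\label{eq:G}
Q_\theta[u]=\sum_{k\in\Z}\big(a_k(\theta)|u_k|^2+b_k(\theta)|u_k^\perp|^2\big),\qquad
G_\theta=2v_0+\beta\,Q_\theta[u].
\end{equation}
By lemma~\ref{lem:Fourier}, $G_\theta$ is an even function of $L\in\Sp$. It is also real-analytic. Indeed, $|u_k|^2=u_ku_{-k}$ and $|u_k^\perp|^2=u^\perp_ku^\perp_{-k}$ extend to a fixed complex neighbourhood of $SO(3)$, where they decay exponentially in $k$.

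\begin{pro}\label{pro:NormalForm}
Let $\theta_0$ be Diophantine, $I_0=\cos\theta_0$, and $N\ge3$. On the slab $|I-I_0|\le2\sqrt\eps$, there is a symplectic change of variables, $1$-periodic in time and $O(\eps)$-close to the identity, that transforms $K_0+W$ into
\[
K_0(I)+Z(I,L)+O(\eps^N).
\]
Moreover, $Z=O(\delta)$, and $Z(I,\cdot)/\delta\to\sin\theta_0\,G_{\theta_0}$ in $C^\infty(\Sp)$, uniformly on the slab.
\end{pro}

\begin{proof}
\emph{The homological equation.} We start on the slab $|I-I_0|\le3\sqrt\eps$. Let $\av{\cdot}$ be the average over the circle action and over time, and let $D=\omega\partial_\alpha+\partial_t$. We expand a function $R=O(\eps^j)$ as $\sum R_{kl}$, where $\partial_\alpha R_{kl}=ikR_{kl}$ and $\partial_tR_{kl}=2\pi ilR_{kl}$. If $0<|k|\le\eps^{-1/8}$, then $|k|\sqrt\eps\le\eps^{1/8}k^{-2}$. Hence, $|k\omega+2\pi l|\ge c\,k^{-2}$ on the slab for small $\eps$. We set
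\[
\chi=\sum_{|k|\le\eps^{-1/8},\ (k,l)\ne0}\frac{R_{kl}}{i(k\omega+2\pi l)} .
\]
Each derivative of an inverse divisor is bounded by a power of $1+|k|$, whereas the components $R_{kl}$ decay faster than any power. Thus,
\[
\chi=O(\eps^j),\qquad\av\chi=0,\qquad D\chi=R-\av R+O(\eps^\infty).
\]

\emph{The iteration.} We add a variable $E$ conjugate to $t$. Assume that the Hamiltonian is $\mathcal H=E+K_0+Z+R$, with $Z=Z(I,L)=O(\eps)$ and $R=O(\eps^j)$. The time-one map of $\chi$ transforms it into
\[
\mathcal H+\{\chi,\mathcal H\}+\tfrac12\{\chi,\{\chi,\mathcal H\}\}+O(\eps^{3j}),\qquad
\{\chi,\mathcal H\}=-D\chi+\{\chi,Z+R\}.
\]
This equals $E+K_0+Z+\av R+O(\eps^{j+1})$. We begin with $Z=0$ and $R=W$, and perform $N-1$ steps. They shrink the slab by $O(\eps)$, which is much less than its width.

From now on, $\chi$ denotes the generator of the first step. After that step, the remainder is $\frac12\{\chi,W\}+\frac12\{\chi,\av W\}+O(\eps^3)$. Its second term has zero average. Consequently, the final normal form is
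\begin{equation}\label{eq:Z}
Z=\av W+\tfrac12\av{\{\chi,W\}}+O(\eps^3).
\end{equation}

\emph{The second-order term.} Formula~(\ref{eq:W}) and Parseval's identity give
\begin{equation}\label{eq:Wav}
\av W=2\sin\theta\,\varphi_0+\sin\theta\sum_k\big((\cot^2\theta-k^2)|\varphi_k|^2-|\varphi_k^\perp|^2\big)+O(\eps^3).
\end{equation}
The Funk transform $\varphi_0$ depends only on $\varphi^\ev$, so $Z=O(\delta)$.

Let $F_k=2\sin\theta\,\mathrm e^{ik(\theta+(1-t)\omega)}\varphi_k$, so that $DF_k=0$. The part of $W$ that is linear in $\varphi$ is $\sum_k\zeta'F_k$. For $k\neq0$, the corresponding periodic term of $\chi$ is $(\zeta+C_k)F_k$, where $C_k=1/(\mathrm e^{ik\omega}-1)$. We note that
\[
\int_0^1(\zeta+C_k)\,\zeta'\,dt=\frac12+C_k=\frac{i}{2}\,c_k .
\]
The term $k=0$ does not contribute to the next two averages, since $\partial_\alpha\varphi_0=0$ and $[\varphi_0,\varphi_0]=0$. Using~(\ref{eq:Bracket}), we obtain
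\begin{align*}
\av{W\partial_\alpha\chi}&=-2\sin^2\theta\sum_kkc_k|\varphi_k|^2+O(\eps^3),\\
\av{[\chi,W]}&=-\sin^2\theta\sum_kc_k\big(|\varphi^\perp_{k+1}|^2-|\varphi^\perp_{k-1}|^2\big)+O(\eps^3),
\end{align*}
where the sums run over $0<|k|\le\eps^{-1/8}$. An integration by parts in~(\ref{eq:Poisson}) shows that
\[
\av{\{\chi,W\}}=-\partial_I\av{W\partial_\alpha\chi}+I^{-1}\av{[\chi,W]}.
\]
Since $\partial_I=-(\sin\theta)^{-1}\partial_\theta$, the quantity $\frac12\av{\{\chi,W\}}$ equals
\[
\sin\theta\sum_k\Big(\big(k^2+k^2c_k^2-2kc_k\cot\theta\big)|\varphi_k|^2
-\tfrac12c_k\tan\theta\,\big(|\varphi^\perp_{k+1}|^2-|\varphi^\perp_{k-1}|^2\big)\Big)+O(\eps^3).
\]
At $\theta=\theta_0$, removing the truncation costs $O(\eps^\infty)$. Adding~(\ref{eq:Wav}), we conclude that
\[
Z(I_0,\cdot)=\sin\theta_0\,\big(2\varphi_0+Q_{\theta_0}[\varphi]\big)+O(\eps^3).
\]
The quadratic map $Q_{\theta_0}$ is continuous on $C^\infty(\Sp)$, so~(\ref{eq:Limits}) gives the stated limit at $I=I_0$. It holds on the whole slab because $\partial_IZ/\delta=O(1)$.
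\end{proof}

\begin{remark}
We have $a_{\pm1}=b_0=0$. Hence, $Q_\theta$ vanishes on linear functions, which correspond to translations of the ball.
\end{remark}

\section{Nondegeneracy of the frequency map}\label{sec:Nondeg}

\subsection{The averaged Hamiltonian is not constant}

\begin{lem}\label{lem:Topological}
Let $u\ne0$ be smooth, odd and normalized. There exists $m\ge3$ such that the function $P_m=\sum_{j\ne0}|u_{jm}|^2$ is not constant on $\Sp$.
\end{lem}

\begin{proof}
Let $A_k=\max|u_k|$, which is zero for even $k$. Suppose that $A_k=0$ for all $k\ge3$. Then $u$ is linear on every great circle. We subtract from $u$ the linear function that agrees with it on an orthonormal basis. The difference vanishes on the equator spanned by the first two vectors, and so on each meridian through the third one. Thus, $u$ is linear, which is impossible because it is normalized and nonzero.

Since $k^2A_k\to0$, we can choose $m\ge3$ that maximizes $k^2A_k$ among all $k\ge3$. Then $A_m>0$ and $A_{jm}\le j^{-2}A_m$ for $j\ge1$.

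The function $u_m$ vanishes somewhere. Otherwise, $u_m/|u_m|$ would be a map from $SO(3)$ to the circle of degree $m$ on the orbits of $R_\alpha$, which is impossible because $\pi_1(SO(3))$ is finite. At a zero of $u_m$,
\[
P_m\le2A_m^2\sum_{j\ge2}j^{-4}<2A_m^2\le\max P_m .\qedhere
\]
\end{proof}

\begin{pro}\label{pro:Nonconstant}
The function $G_\theta$ is nonconstant for almost every $\theta\in(0,\pi/2)$.
\end{pro}

\begin{proof}
If $\beta=0$, then $v$ is even, nonzero, and has zero mean. Hence, $G_\theta=2v_0$ is nonzero and has zero mean.

If $\beta>0$, then $u$ is odd. We take $m$ from lemma~\ref{lem:Topological}, and two points $L_1,L_2\in\Sp$ such that $P_m(L_1)\ne P_m(L_2)$. For $\operatorname{Im}\theta=y>0$ and $k\neq0$, we have $|c_k|\le\coth(|k|y)$. Thus, the series~(\ref{eq:G}) defines a holomorphic function
\[
\Delta(\theta)=G_\theta(L_1)-G_\theta(L_2)
\]
on the upper half-plane.

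First, we let $\theta=\pi/m+iy$ with $y\to0^+$. Then $|ykc_k|\le1+|k|y$, and $yb_k$ is bounded uniformly in $k$. Besides, $(iy)^2a_k$ tends to one if $k$ is a nonzero multiple of $m$, and to zero otherwise. By dominated convergence,
\[
\lim_{y\to0^+}(iy)^2\,\Delta(\pi/m+iy)=\beta\big(P_m(L_1)-P_m(L_2)\big)\ne0 .
\]
Therefore, $\Delta$ is not identically zero.

Next, we let $\theta$ tend to a Diophantine angle $\theta_0$ within a nontangential cone. There exists $c>0$ such that $|\theta-r|\ge c|\theta_0-r|$ for all real $r$. Hence, $\dist(k\theta,\pi\Z)\ge c\dist(k\theta_0,\pi\Z)$. It follows that $a_k(\theta)$ and $b_k(\theta)$ are bounded by a fixed polynomial in $|k|$ during the approach. By dominated convergence again, the nontangential limit of $\Delta$ at $\theta_0$ is $G_{\theta_0}(L_1)-G_{\theta_0}(L_2)$. By theorem~\ref{thm:LP}, this limit is nonzero for almost every $\theta_0$.
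\end{proof}

\subsection{The precession is not isochronous}

Let $g:\Sp\to\R$ be real-analytic. We say that an open annulus $A\subset\Sp$ is a \emph{twist annulus} of $g$ if it has coordinates $(\xi,x)$, with $\xi$ in an interval and $x\in\T$, such that
\[
\sigma=d\xi\wedge dx,\qquad g=g(\xi),\qquad g'(\xi)\ne0,\qquad g''(\xi)\ne0 .
\]

\begin{lem}\label{lem:Twist}
If $g$ is real-analytic, even and nonconstant, then $\Sp$ is, up to a null set, a countable disjoint union of twist annuli of $g$.
\end{lem}

\begin{proof}
The function $g$ has finitely many critical values, and its level sets are null. The complement of the critical levels is a finite union of annuli. Each of them has analytic action--angle coordinates $(\xi,x)$, in which $g=g(\xi)$ and $g'\neq0$. It suffices to show that $g''$ does not vanish identically on any of these annuli, since its zeros are then isolated.

Otherwise, all the orbits of the Hamiltonian flow of $g$ in that annulus have the same period $T$. The time-$T$ map is analytic on $\Sp$ and equals the identity on an open set, so it is the identity. Thus, the flow is a nontrivial circle action. Its generator is a Killing field for an averaged metric, so its zeros are isolated and have index one. By the Poincar\'e--Hopf theorem, there are exactly two of them. But $g$ is even, so it has at least two maxima and two minima. This is a contradiction.
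\end{proof}

\subsection{Action--angle variables}

We fix a Diophantine angle $\theta_0$ and set $g=\sin\theta_0\,G_{\theta_0}$. Let $A$ be a twist annulus of $g$. The form $\vartheta-\xi\,dx$ is closed on $L^{-1}(A)\subset SO(3)$, and has period $2\pi$ on the orbits of $R_\alpha$. By adding a constant to $\xi$, we make its period vanish on a closed lift of the core of $A$. It is then the differential of an angle $\alpha$, and
\[
\lambda=I\,d\alpha+J\,dx,\qquad J=I\xi .
\]
Hence, $(I,J,\alpha,x)$ are symplectic coordinates that do not depend on $\varphi$.

Let $A_0=\{\xi_-\le\xi\le\xi_+\}$ be a compact subannulus of $A$, and let $0<\eta<1$. We consider the rectangle
\[
Y=\big\{y\in\R^2:\ |y_1-I_0|<(1-\eta)\sqrt\eps,\quad I_0\xi_-<y_2<I_0\xi_+\big\}.
\]

\begin{lem}\label{lem:Actions}
For small $\eps$, there is a symplectic embedding of $Y\times\T^2$ into $\mathcal M$, with derivatives of each order bounded along the sequence, such that $I=y_1$ and $L$ stays in a fixed compact subset of $A$. It transforms $K_0+Z$ into a function $K(y)=O(1)$ that satisfies $|\det D^2K|\ge c\,\eps^2$ for some $c>0$.
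\end{lem}

\begin{proof}
By proposition~\ref{pro:NormalForm}, $Z/\delta$ is an $O(1)$ function of $(I,J,x)$. The difference $Z/\delta-g(J/I)$ tends to zero with all its derivatives in $(J,x)$, uniformly over compact subsets of $A$. Since $g'\ne0$, we can solve $Z/\delta=z$ for $J=\mathcal J(I,z,x)$. We can then solve
\[
y_2=\frac1{2\pi}\int_0^{2\pi}\mathcal J(y_1,z,x)\,dx
\]
for $z=z(y)$. The functions $\mathcal J$ and $z$ are $O(1)$. Moreover, $z(y)-g(y_2/y_1)$ tends to zero with all its derivatives in $y_2$.

We use the generating function
\[
S(y,\alpha,x)=y_1\alpha+\int_0^x\mathcal J(y_1,z(y),x')\,dx' .
\]
The difference $S-y_1\alpha-y_2x$ is periodic in $x$. Besides, $\partial_xS-y_2\to0$ and $\partial_x\partial_{y_2}S\to1$. Thus, $S$ defines an embedding with the stated properties, and $K(y)=K_0(y_1)+\delta z(y)$. We find that
\[
\partial_1^2K=\frac{2}{\sin\theta_0}+o(1),\qquad
\partial_1\partial_2K=O(\delta),\qquad
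\partial_2^2K=\delta\Big(\frac{g''(y_2/I_0)}{I_0^2}+o(1)\Big).
\]
Since $\delta\to0$ and $g''$ does not vanish on $[\xi_-,\xi_+]$, we get $|\det D^2K|\ge c\,\delta\ge c\,\eps^2$.
\end{proof}

\section{The measure of the invariant tori}\label{sec:Tori}

\subsection{Proof of theorem~\ref{thm:Uniform}}

We keep the sequence of subsection~\ref{ssec:Standing}. We choose a Borel subset of the union of the KAM tori of $\Omega(\varphi)$ that realizes the inner measure of this union. Let $\mathcal E$ be its complement in $\mathcal M$. For $0<I_0<1$, we set
\[
\Sigma(I_0)=\{|I-I_0|<\sqrt\eps\}\subset\mathcal M,\qquad
\Theta(I_0)=\frac{\meas(\mathcal E\cap\Sigma(I_0))}{2\sqrt\eps}\le8\pi^2 .
\]

We claim that $\Theta(I_0)\to0$ whenever $\theta_0=\arccos I_0$ is Diophantine and $G_{\theta_0}$ is nonconstant. Let $0<\eta<1$. By lemma~\ref{lem:Twist}, there are finitely many disjoint twist annuli $A$, with compact subannuli $A_0$ whose areas add up to at least $4\pi(1-\eta)$.

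We apply proposition~\ref{pro:NormalForm} with $N=15a+1$, where $a$ is the exponent in theorem~\ref{thm:KAM}. Then we apply lemma~\ref{lem:Actions} to each annulus. The Hamiltonian becomes $K(y)+O(\eps^N)$ on $Y\times\T^2$, with $|\det D^2K|\ge c\,\eps^2$. By lemma~\ref{lem:Periodic} in appendix~\ref{ap:Periodic}, its time-one map has KAM tori of total measure
\[
(1-o(1))\meas(Y\times\T^2)=(1-o(1))(1-\eta)\,\frac{\operatorname{area}(A_0)}{4\pi}\,\meas\Sigma(I_0).
\]
By lemma~\ref{lem:Suspension}, they correspond to KAM tori of the billiard map. The normalizing change of variables preserves volume and moves points by $O(\eps)$. Hence, these tori lie in $\Sigma(I_0)$ and over the annulus $A$. In particular, different annuli give disjoint sets of tori. Adding their measures, we obtain
\[
\limsup\frac{\meas(\mathcal E\cap\Sigma(I_0))}{\meas\Sigma(I_0)}\le1-(1-\eta)^2 .
\]
The claim follows because $\eta$ is arbitrary.

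By proposition~\ref{pro:Nonconstant}, $\Theta\to0$ almost everywhere. Fubini's theorem and dominated convergence give
\[
\tfrac12\meas\mathcal E\le\int_0^1\Theta(I_0)\,dI_0\to0 .
\]
Finally, $\Omega(\varphi)$ lies between the concentric balls of radii $1\pm\eps$. Its phase space therefore differs from $\mathcal M$ by a set of measure $O(\eps)$, and $\kappa(\Omega(\varphi))\to1$. \qed

\subsection{Proof of theorem~\ref{thm:Main}}

We subtract from the support function of $\Omega_\mu$ its linear part, and divide the result by its mean. This gives a normalized function $\varphi_\mu$ that depends analytically on $\mu$. It vanishes exactly when $\Omega_\mu$ is a ball. We apply lemma~\ref{lem:Family} in appendix~\ref{ap:Family} to the families $\varphi_\mu$ and $\varphi_\mu^\ev$. It shows that~(\ref{eq:Hyp}) holds for all small $\mu$, with fixed $\rho$ and $B$. Theorem~\ref{thm:Uniform} then applies. \qed

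\subsection{Proof of corollary~\ref{cor:Box}}

We take $\rho=1$. Let $\Pi_d$ be the projection onto the spherical harmonics of degree at most $d$. There is a constant $B_d$ such that $\|\Pi_df\|_1\le(B_d-1)\|f\|$ for every continuous function $f$. Let $\eps_d\le1$ be the threshold given by theorem~\ref{thm:Uniform} for $B=B_d$ and $\eta=1/d$. We choose the numbers $r_q>0$ so small that
\[
s_d:=\sum_{q\ge d}B_qr_q\le\eps_d^2\qquad\text{for every } d\ge2 .
\]
Given $\varphi$ with $0<\|\varphi\|^2<s_2$, let $d\ge2$ be such that $s_{d+1}\le\|\varphi\|^2<s_d$. The components of degree greater than $d$ contribute at most $s_{d+1}$ to $\|\varphi\|_1$ and to $\|\varphi^\ev\|_1$. Thus,~(\ref{eq:Hyp}) holds with $B=B_d$, and $\|\varphi\|<\eps_d$. Consequently, $\kappa(\Omega(\varphi))\ge1-1/d$. It remains to note that $d\to\infty$ as $\|\varphi\|\to0$. \qed

\section{Conclusion and further questions}\label{sec:End}

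We have shown that the conclusion of Kolmogorov's theorem holds for every analytic deformation of the three-dimensional ball, although its hypothesis fails at every point of the phase space. Three questions are not settled by our arguments.

First, we do not know whether the convergence is uniform on a whole neighbourhood of the ball for the norm $\|\cdot\|_\rho$, or for the $C^\infty$ topology. Without~(\ref{eq:Hyp}), the rescaled deformations need not have analytic limits, and lemma~\ref{lem:Twist} cannot be applied.

Second, the proof uses compactness and gives no rate of convergence. The width of the resonant zones suggests comparing $1-\kappa$ with $\|\varphi\|^{1/2}$.

Third, in $\R^d$ with $d\ge4$ the plane of the trajectory moves in a Grassmannian of dimension $2(d-2)$. The averaged system has several degrees of freedom and there is no reason for it to be integrable. We do not know whether theorem~\ref{thm:Main} fails there.

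\appendix

\section{Invariant tori of time-periodic Hamiltonians}\label{ap:Periodic}

\begin{lem}\label{lem:Periodic}
Let $\eps\to0$, and let $Y\subset\R^2$ be uniformly bounded rectangles whose sides have length at least $c\sqrt\eps$. Let $K(y)+R(y,x,t)$ be Hamiltonians on $Y\times\T^2$, $1$-periodic in $t$, such that
\[
K=O(1),\qquad|\det D^2K|\ge c\,\eps^2,\qquad R=O(\eps^{15a+1}).
\]
Then a proportion $1-o(1)$ of $Y\times\T^2$ is covered by KAM tori of the time-one map, whose orbits under the flow stay in $Y\times\T^2$.
\end{lem}

\begin{proof}
We introduce the variable $E$ conjugate to $t$. A fixed rescaling, which we omit, makes the period of $t$ equal to $2\pi$. Let $f(s)=s+s^2/2$. On
\[
\mathcal D=\{(y,E):y\in Y,\ |E+K(y)|<1/2\},
\]
we consider the autonomous Hamiltonian $f(E+K+R)=\mathcal K+\mathcal P$, where $\mathcal K=f(E+K)$. Then
\[
\mathcal K=O(1),\qquad\mathcal P=O(\eps^{15a+1}),\qquad\det D^2\mathcal K=(1+E+K)^2\det D^2K .
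\]
In particular, $\|(D^2\mathcal K)^{-1}\|\le C\eps^{-2}$.

Let $U\subset\mathcal D$ be a ball of radius $r=\eps^3$. The map $\nabla\mathcal K$ is injective on $U$, since $D^2\mathcal K$ varies there by at most $C\eps^3$. In a bounded region, the vectors that are not $\gamma$-Diophantine have measure at most $C\gamma$. Their preimage in $U$ therefore has measure at most $C\gamma\eps^{-2}$. We apply theorem~\ref{thm:KAM} with $M=\eps^{-3}$ and $\gamma=\eps^{12}$. It gives tori that cover all but a proportion $C\eps$ of $U\times\T^3$. The set $\mathcal D$, minus a boundary layer of width $2r$, can be covered by such balls with bounded overlap. Hence, the tori cover a proportion $1-o(1)$ of $\mathcal D\times\T^3$.

Each torus lies in a level set of $E+K+R$. On that level set, the flows of $E+K+R$ and $f(E+K+R)$ differ by a constant change of time. In the angles that linearize the flow on the torus, the function $t$ has constant derivative along a dense linear flow, so it is affine. By the homotopy statement in theorem~\ref{thm:KAM}, it is the third angle plus a constant. The section $t=0$ is then a two-dimensional torus, on which the return map is a Diophantine translation. The projection along $E$ embeds it in $Y\times\T^2$, because $E$ is determined by the energy.

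All the fibres of $\mathcal D\to Y$ have length one. Thus, the projections of the tori cover a proportion $1-o(1)$ of $Y\times\T^2\times(\R/\Z)$. Their union is invariant under a volume-preserving flow, so all its time slices have the same measure. This proves the lemma.
\end{proof}

\section{A lemma on analytic families}\label{ap:Family}

\begin{lem}\label{lem:Family}
Let $F_\mu(x)$ be real-analytic in $(\mu,x)$ near $\{0\}\times\Sp$. For every small $\rho>0$, there exists $B$ such that $\|F_\mu\|_\rho\le B\|F_\mu\|$ for all $\mu$ near $0$.
\end{lem}

\begin{proof}
For small $\rho$ and $\mu_0$, the family extends holomorphically to a neighbourhood of $\{|\mu|\le\mu_0\}\times\Sp_\rho$. The set
\[
X=\big\{(\mu,s)\in\R^p\times\R:\ |\mu|\le\mu_0,\ \ 0<s\le1,\ \ \|F_\mu\|<s\|F_\mu\|_\rho\big\}
\]
is defined by analytic inequalities and quantifiers over compact semialgebraic sets. It is therefore subanalytic~\cite{BM}. If the lemma is false, then $(0,0)$ belongs to the closure of $X$. By the curve selection lemma~\cite{Hironaka}, there is an analytic arc $(\mu(t),s(t))$ that starts at $(0,0)$ and lies in $X$ for small $t>0$.

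The function $F_{\mu(t)}$ is nonzero for these $t$. Hence, $F_{\mu(t)}=t^j(F^*+O(t))$ uniformly on $\Sp_\rho$, for some integer $j$ and some holomorphic function $F^*\not\equiv0$. Such a function cannot vanish identically on $\Sp$. Thus, $\|F_{\mu(t)}\|/\|F_{\mu(t)}\|_\rho$ has a positive limit, which contradicts $s(t)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, \emph{Russian Math. Surveys} \textbf{18} (1963).

\bibitem{Berger} M. Berger, Seules les quadriques admettent des caustiques, \emph{Bull. Soc. Math. France} \textbf{123} (1995).

\bibitem{Bialy} M. Bialy, Gutkin billiard tables in higher dimensions and rigidity, \emph{Nonlinearity} \textbf{31} (2018); arXiv:1710.02919.

\bibitem{BM} E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} \textbf{67} (1988).

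\bibitem{Birkhoff} G. D. Birkhoff, \emph{Dynamical Systems}, American Mathematical Society, 1927.

\bibitem{CasatiProsen} G. Casati and T. Prosen, Non ergodic quantum behaviour in classically chaotic 3D billiards, arXiv:cond-mat/9704084.

\bibitem{CP} L. Chierchia and G. Pinzari, Properly-degenerate KAM theory (following V. I. Arnold), \emph{Discrete Contin. Dyn. Syst. Ser. S} \textbf{3} (2010).

\bibitem{CT} A. Clarke and D. Turaev, Arnold diffusion in multi-dimensional convex billiards, \emph{Duke Math. J.} \textbf{172} (2023); arXiv:1906.07778.

\bibitem{DR} V. Dragovi\'c and M. Radnovi\'c, Periodic ellipsoidal billiard trajectories and extremal polynomials, \emph{Comm. Math. Phys.} \textbf{372} (2019).

\bibitem{Fejoz} J. F\'ejoz, D\'emonstration du ``th\'eor\`eme d'Arnold'' sur la stabilit\'e du syst\`eme plan\'etaire (d'apr\`es Herman), \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004).

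\bibitem{Funk} P. Funk, \"Uber Fl\"achen mit lauter geschlossenen geod\"atischen Linien, \emph{Math. Ann.} \textbf{74} (1913).

\bibitem{Guillemin} V. Guillemin, The Radon transform on Zoll surfaces, \emph{Adv. Math.} \textbf{22} (1976).

\bibitem{HLY} Y. Han, Y. Li and Y. Yi, Invariant tori in Hamiltonian systems with high order proper degeneracy, \emph{Ann. Henri Poincar\'e} \textbf{10} (2010).

\bibitem{Hironaka} H. Hironaka, Subanalytic sets, in \emph{Number Theory, Algebraic Geometry and Commutative Algebra}, Kinokuniya, 1973.

\bibitem{Knorrer} H. Kn\"orrer, Singular fibres of the momentum mapping for integrable Hamiltonian systems, \emph{J. Reine Angew. Math.} \textbf{355} (1985).

\bibitem{Koosis} P. Koosis, \emph{Introduction to $H_p$ Spaces}, second edition, Cambridge University Press, 1998.

\bibitem{Koudjinan} C. E. Koudjinan, A KAM theorem for finitely differentiable Hamiltonian systems, \emph{J. Differential Equations} \textbf{269} (2020); arXiv:1909.04099.

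\bibitem{KP} V. Kovachev and G. Popov, Invariant tori for the billiard ball map, \emph{Trans. Amer. Math. Soc.} \textbf{317} (1990).

\bibitem{Lazutkin} V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, \emph{Math. USSR Izv.} \textbf{7} (1973).

\bibitem{MS} S. Marmi and D. Sauzin, A quasianalyticity property for monogenic solutions of small divisor problems, \emph{Bull. Braz. Math. Soc.} \textbf{42} (2011).

\bibitem{PT1} G. Popov and P. Topalov, On the integral geometry of Liouville billiard tables, \emph{Comm. Math. Phys.} \textbf{303} (2011); arXiv:0906.0451.

\bibitem{PT2} G. Popov and P. Topalov, From KAM tori to isospectral invariants and spectral rigidity of billiard tables, arXiv:1602.03155.

\bibitem{Poschel} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982).

\bibitem{Svanidze} N. V. Svanidze, Existence of invariant tori for a three-dimensional billiard, which are concentrated in the vicinity of a closed geodesic on the boundary region, \emph{Uspekhi Mat. Nauk} \textbf{33} (1978).

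\end{thebibliography}

\end{document}
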